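# A short proof of the sharp Hardy–Leray inequality for divergence-free fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Costin–Maz'ya inequality with its sharp constant, for every dimension $n\ge2$ and every power weight, with no symmetry assumption. The Poincaré inequality on the sphere handles all of the field except two explicit spherical averages. The divergence theorem expresses both averages through one function of the radius, and one application of the Cauchy–Schwarz inequality then gives the constant.

## 1. Results and background

For $n\ge2$ and $\gamma\in\mathbb R$ put
$$
a=\gamma+\frac n2-1,\qquad b=\frac n2-\gamma,\qquad d=b^2+n-1 .
$$
Since $a+b=n-1$, we have
$$
(n-1)(n-a)^2+a^2=nd,\qquad a^2-d=2(n-1)(\gamma-1). \tag{1}
$$
Define
$$
F(s)=s+\frac{2(s+a^2)}{s+d}=s+2+\frac{4(n-1)(\gamma-1)}{s+d},\qquad \kappa=\min_{s\ge0}F(s). \tag{2}
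$$

**Theorem 1.** *Let $u\in C^\infty(\mathbb R^n;\mathbb R^n)$ be divergence-free, with $\int|x|^{2\gamma-2}|u|^2dx<\infty$. Then*
$$
\int_{\mathbb R^n}|x|^{2\gamma}|\nabla u|^2\,dx\ \ge\ \bigl(a^2+\min\{n-1,\kappa\}\bigr)\int_{\mathbb R^n}|x|^{2\gamma-2}|u|^2\,dx. \tag{3}
$$
*The constant is sharp, even for fields compactly supported in $\mathbb R^n\setminus\{0\}$.*

For $n\ge3$ write $x=\rho(\phi\sin\theta,\cos\theta)$ with $\phi\in S^{n-2}$. Following [1], call $u$ *axisymmetric* if its components in the orthonormal frame of the standard spherical coordinates depend only on $\rho$ and $\theta$.

**Theorem 2.** *Among axisymmetric fields, the best constant in (3) is $a^2+\min\{2,\kappa\}$ if $n=3$, and $a^2+\kappa$ if $n\ge4$. Again, sharpness holds for fields compactly supported in $\mathbb R^n\setminus\{0\}$.*

### Previous work

Inequality (3) is the main theorem of Costin and Maz'ya [1], who proved it for axisymmetric fields when $n\ge3$, and separately for all divergence-free fields when $n=2$. Their proof computes $|\nabla u|^2$ in a moving frame, takes a Fourier transform in $\log|x|$, and expands in the eigenfunctions of an angular operator. It then minimizes over the frequency and the eigenvalue, and treats the swirl separately.

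For $n=3$, the symmetry assumption was weakened by Hamamoto and Takahashi [5] and removed by Hamamoto [3]. The best previous result is Hamamoto's theorem [4], which removes it in all dimensions. That proof constructs a poloidal–toroidal decomposition in $\mathbb R^n$, expands the poloidal potential in spherical harmonics, and estimates every mode using commutation formulas for the spherical Laplacian. The recent simplified proof [6] of the related uncertainty principle also uses this decomposition and expansion.

In [1] the constant in (3) is stated to be sharp within the axisymmetric class for every $n\ge3$. Hamamoto [2] (see also [4, §1.2]) observed that this needs correcting when $n\ge4$ and $\kappa>n-1$. For example, $n=4$ and $\gamma=2$ give $\kappa=4\sqrt3-1>3$. Theorem 2 is the corrected statement.

### What is new

The constants are known, and the contribution is the proof. The proof of Theorem 1 uses no poloidal–toroidal decomposition, moving frame, Fourier transform, eigenfunction series or minimization over modes. It has no case distinction in $n$ or $\gamma$.

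Hamamoto [4] estimates toroidal fields by noting that their spherical means vanish. Our observation is that the same estimate disposes of the *whole* field once one explicit term is subtracted. The condition $\operatorname{div}u=0$ is needed only for that term, and only through the identity $\operatorname{div}(x_ju)=u_j$.

The initial change of variables is standard, and the test fields are essentially those of [1, 5]. The angular functions that appear are classical vector spherical harmonics.

Sections 2 and 3 prove Theorem 1, and also Theorem 2 in every case where it agrees with [1]. Section 4 matches our statement with that of [1]. Section 5 proves Hamamoto's correction by the same method.

### Facts about the sphere

Let $S=S^{n-1}$, and let $\langle f\rangle$ be the mean of $f$ over $S$. The spherical gradient $\nabla_S$ and Laplacian $\Delta_S$ act on vectors and matrices through their **Cartesian** components.

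We use two textbook facts [7, Ch. IV]. First, a homogeneous harmonic polynomial of degree $k$ restricts to an eigenfunction of $-\Delta_S$ with eigenvalue $k(k+n-2)$. Second, the Poincaré inequality holds:
$$
\langle|\nabla_Sf|^2\rangle\ge(n-1)\langle f^2\rangle\qquad\text{if }\langle f\rangle=0. \tag{4}
$$
Section 5 also uses that $n-1$ can be replaced by $2n$ if $f$ is in addition orthogonal to the linear functions.

## 2. Proof of the inequality

We may assume that the left side of (3) is finite. For $t\in\mathbb R$ and $\sigma\in S$ set
$$
v(t,\sigma)=e^{at}u(e^t\sigma),\qquad \|v\|^2=\int_{\mathbb R}\langle|v|^2\rangle\,dt,\qquad E(v)=\|\partial_tv\|^2+\|\nabla_Sv\|^2 .
$$
After division by the area of $S$, the integral on the right of (3) is $\|v\|^2$, and the one on the left is
$$
\|\partial_tv-av\|^2+\|\nabla_Sv\|^2=a^2\|v\|^2+E(v).
$$
The cross term vanishes because $v\in H^1(\mathbb R\times S)$. So we must prove
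$$
E(v)\ge\min\{n-1,\kappa\}\,\|v\|^2 .
$$

**Step 1: subtract two averages.** The entries of the symmetric matrix $H(\sigma)=I-n\sigma\sigma^T$ are restrictions of the harmonic quadratics $\delta_{ij}|x|^2-nx_ix_j$. Since $\langle\sigma\sigma^T\rangle=I/n$, we have
$$
\langle H\rangle=0,\qquad \langle H^2\rangle=(n-1)I,\qquad -\Delta_SH=2nH .
$$
Put $A(t)=\langle v\rangle$ and $B(t)=\langle Hv\rangle$, and write
$$
v=v_0+w,\qquad v_0=A+\frac{HB}{n-1}. \tag{5}
$$
Then $\langle w\rangle=\langle Hw\rangle=0$ for every $t$. Hence, on each sphere, $w$ is orthogonal to $v_0$ and to $\Delta_Sv_0$, and $\partial_tw$ is orthogonal to $\partial_tv_0$. Therefore
$$
\|v\|^2=\|v_0\|^2+\|w\|^2,\qquad E(v)=E(v_0)+E(w).
$$
By (4), $E(w)\ge(n-1)\|w\|^2$. It remains to show that $E(v_0)\ge\kappa\|v_0\|^2$.

**Step 2: apply the divergence theorem.** Let $P(t)=\langle(v\cdot\sigma)\sigma\rangle$, so that $B=A-nP$. Since $\operatorname{div}(x_ju)=u_j$,
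$$
\int_{|x|<e^t}u\,dx=\int_{|x|=e^t}(u\cdot\sigma)\,x\,dS,
\qquad\text{that is,}\qquad
\int_{-\infty}^te^{(n-a)\tau}A(\tau)\,d\tau=e^{(n-a)t}P(t).
$$
Differentiating gives
$$
A=P'+(n-a)P,\qquad B=P'-aP. \tag{6}
$$
The averages $A$ and $P$ lie in $H^1(\mathbb R)$, so (6) shows that $P\in H^2(\mathbb R)$.

**Step 3: apply Cauchy–Schwarz.** Let $I_k=\int_{\mathbb R}|P^{(k)}|^2dt$. From (5), (6), (1) and $\int P\cdot P'\,dt=0$ we get
$$
\|v_0\|^2=\int\Bigl(|A|^2+\frac{|B|^2}{n-1}\Bigr)dt=\frac n{n-1}\,(I_1+dI_0),
$$
$$
\|\nabla_Sv_0\|^2=\frac{2n}{n-1}\int|B|^2dt=\frac{2n}{n-1}\,(I_1+a^2I_0).
$$
The first formula, with $P'$ in place of $P$, gives $\|\partial_tv_0\|^2=\frac n{n-1}(I_2+dI_1)$. If $P\equiv0$, then $v_0=0$ and we are done. Otherwise
$$
\frac{E(v_0)}{\|v_0\|^2}=\frac{I_2+dI_1+2(I_1+a^2I_0)}{I_1+dI_0}. \tag{7}
$$
Put $s=I_1/I_0$. Since $I_1=-\int P\cdot P''\,dt\le\sqrt{I_0I_2}$, we have $I_2\ge s^2I_0$. So (7) is at least
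$$
\frac{s^2+ds+2(s+a^2)}{s+d}=F(s)\ge\kappa .
$$
This proves (3). ∎

**Remark.** The constraint was used only in Step 2. So (3) holds under the weaker hypothesis that $\int_{|x|=r}x\,\operatorname{div}u\,dS=0$ for every $r>0$.

## 3. Sharpness

Fix a nonzero $\chi\in C_c^\infty(\mathbb R)$ and let $L\to\infty$. Both families of fields $u$ below are smooth and compactly supported in $\mathbb R^n\setminus\{0\}$.

**The value $n-1$.** Take $v=\chi(t/L)\,(-\sigma_2,\sigma_1,0,\dots,0)$. Then $u$ is a radial function times $(-x_2,x_1,0,\dots,0)$, so it is divergence-free. It is axisymmetric when $n=3$. Since $-\Delta_Sv=(n-1)v$,
$$
E(v)/\|v\|^2=n-1+O(L^{-2}).
$$

**The value $\kappa$.** Given any $P\in C_c^\infty(\mathbb R;\mathbb R^n)$, define $A,B$ by (6) and take $v=v_0$ as in (5). With $r=|x|$ and $q(r)=r^{-a}P(\log r)$, the corresponding field $u$ satisfies
$$
\frac{n-1}{n}\,u_i=(n-1)q_i+rq_i'-(\sigma\cdot q')\,x_i=\sum_j\partial_j\,(x_jq_i-x_iq_j).
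$$
It is divergence-free because $x_jq_i-x_iq_j$ is antisymmetric in $i,j$.

Choose $\lambda\ge0$ with $F(\lambda^2)=\kappa$, and take $P(t)=\chi(t/L)\cos(\lambda t)\,e_n$. Then $I_0\to\infty$, while $\int|P''+\lambda^2P|^2dt=O(1/L)$. Hence $I_1/I_0\to\lambda^2$ and $I_2/I_0\to\lambda^4$, and (7) tends to $F(\lambda^2)=\kappa$. These fields are combinations of $e_n$ and $\sigma_n\sigma$ with radial coefficients, so they are axisymmetric for every $n\ge3$.

This completes the proof of Theorem 1. It also proves Theorem 2 when $n=3$ or $\kappa\le n-1$. ∎

## 4. The statement of Costin and Maz'ya

**Hypotheses.** In [1] one assumes that $u\in C_c^\infty(\mathbb R^n;\mathbb R^n)$, that $a\ne0$, and that $u(0)=0$ if $a<0$. If the integral on the right of (3) is finite, Theorem 1 applies.

If it is infinite, then $a<0$ and $u$ vanishes at $0$ to a finite order $k\ge1$ with $k+a\le0$. The leading Taylor term of $\nabla u$ then has degree $k-1$. So the left side of (3) diverges like $\int_0^1r^{2(k+a)-1}dr$, and (3) holds trivially.

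**Constants.** The constant $C_{n,\gamma}$ of [1] is the reciprocal of $a^2+\min\{n-1,\kappa\}$. For $n\ge3$ and $\gamma>1$, the second expression in (2) gives exactly the formula in [1].

For $\gamma\le1$, that expression shows that $F$ is increasing and that $\kappa=F(0)=2a^2/d\le2$. Thus, for $n\ge3$,
$$
C_{n,\gamma}=\frac{d}{a^2(d+2)}=\frac4{(2\gamma+n-2)^2}\Bigl(1-\frac2{n+1+(\gamma-n/2)^2}\Bigr).
$$
In particular $C_{3,0}=68/25$.

For $\gamma>1$ we have $\kappa>2$, so $C_{3,\gamma}^{-1}=(\gamma+\frac12)^2+2$.

Finally, for $n=2$ these facts show that $\kappa\le1$ exactly when $|\gamma+1|\le\sqrt3$. In that range
$$
C_{2,\gamma}=\gamma^{-2}\,\frac{1+(1-\gamma)^2}{3+(1-\gamma)^2},
$$
and otherwise $C_{2,\gamma}=(\gamma^2+1)^{-1}$. This is the planar theorem of [1].

## 5. The remaining case of Theorem 2

Let $n\ge4$ and $\kappa>n-1$, so that $\gamma>1$. By Section 3, it suffices to prove $E(v)\ge\kappa\|v\|^2$ for axisymmetric $u$. By (1),
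$$
\kappa\le F(0)=2a^2/d\le2n .
$$
We therefore subtract one more explicit term and use the Poincaré inequality with constant $2n$.

**There is no swirl.** Fix $\rho>0$ and $\theta\in(0,\pi)$. The part of $u$ tangent to $S^{n-2}$ is a continuous tangent field $T$ on $S^{n-2}$. It has constant components in the spherical frame, and so has constant length.

Write $\phi=(\omega\sin\vartheta,\cos\vartheta)$ with $\omega\in S^{n-3}$. The component $T\cdot(\omega\cos\vartheta,-\sin\vartheta)$ is constant. Letting $\vartheta\to0$ shows that $T(\text{pole})\cdot(\omega,0)$ is independent of $\omega$. It is also odd in $\omega$, so $T(\text{pole})=0$, and hence $T\equiv0$. Thus $u(Rx)=Ru(x)$ for all orthogonal $R$ fixing $e_n$.

**The degree-one part.** The projection of $v(t,\cdot)$ onto the linear fields is $M\sigma$, where $M=n\langle v\sigma^T\rangle$. The matrix $M$ commutes with all such $R$. Its trace $n\langle v\cdot\sigma\rangle$ vanishes by the divergence theorem. So $M$ is a multiple of $\operatorname{diag}(1,\dots,1,1-n)$. Equivalently, $M\sigma$ is a multiple of $\nabla h(\sigma)$, where $h=c\,(|x|^2-nx_n^2)$ is normalized by $\langle h^2\rangle=1$.

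Let $X$ and $Z$ be the restrictions to $S$ of $\nabla h$ and $|x|^2\nabla h-(n+2)hx$. These polynomials are harmonic, of degrees $1$ and $3$, so the eigenvalues of $X$ and $Z$ are $n-1$ and $3(n+1)$. From $X\cdot\sigma=2h$ and $\langle|\nabla_Sh|^2\rangle=2n$ we get
$$
\langle|X|^2\rangle=2(n+2),\qquad \langle|Z|^2\rangle=n(n+2).
$$
Put $\alpha=\langle v\cdot X\rangle$ and $\beta=\langle v\cdot Z\rangle$, and write
$$
v=v_0+v_1+z,\qquad v_1=\frac{\alpha X}{2(n+2)}+\frac{\beta Z}{n(n+2)} .
$$
As in Step 1, the three terms are orthogonal for both $\|\cdot\|^2$ and $E$. The components of $z$ are orthogonal to the constants and to the linear functions, so $E(z)\ge2n\|z\|^2\ge\kappa\|z\|^2$. We already know that $E(v_0)\ge\kappa\|v_0\|^2$.

**The term $v_1$.** Let $p=\langle h\,v\cdot\sigma\rangle$ and $J_k=\int|p^{(k)}|^2dt$. Step 2, applied to $\operatorname{div}(hu)=u\cdot\nabla h$, gives
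$$
\alpha=p'+(n+1-a)p,\qquad \beta=\alpha-(n+2)p=p'-(a+1)p .
$$
With $d_1=b^2+2n$, the analogues of (1) are
$$
n(n+1-a)^2+2(a+1)^2=(n+2)d_1,\qquad (a+1)^2-d_1=2n(\gamma-1).
$$
As in Step 3,
$$
2n\|v_1\|^2=J_1+d_1J_0,
$$
$$
2n\bigl(E(v_1)-(n-1)\|v_1\|^2\bigr)=J_2+d_1J_1+4\bigl(J_1+(a+1)^2J_0\bigr).
$$
If $v_1\ne0$, put $s=J_1/J_0$. Using $J_2\ge s^2J_0$, we obtain
$$
\frac{E(v_1)}{\|v_1\|^2}\ \ge\ s+n+3+4(\gamma-1)\frac{2n}{s+b^2+2n}\ \ge\ s+2+4(\gamma-1)\frac{n-1}{s+b^2+n-1}=F(s)\ge\kappa .
$$
The second inequality holds because $\gamma>1$ and $y/(s+b^2+y)$ is nondecreasing in $y>0$. Adding the estimates for $v_0$, $v_1$ and $z$ proves Theorem 2. ∎
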